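\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Money as Minimal Average Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Dubey, Sahi and Shubik attach two numbers to each pair of commodities in a graphical exchange mechanism: the time $\tau_{ij}$ it takes to convert $i$ into $j$, and the number $\pi_{ij}$ of aggregate offers on which their exchange rate depends. They prove that, for a large number $m$ of commodities, the star mechanism, whose center is money, uniquely minimizes $\lambda\max\pi_{ij}+\mu\max\tau_{ij}$.

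We show that this conclusion does not depend on taking the worst case. With averages in place of maxima, we solve the minimization problem for \emph{all} $m\geq3$ and \emph{all} $\lambda,\mu>0$. The star is the unique minimizer exactly when
\[
4/(m-2)<\mu/\lambda<8m-14 .
\]
Below this range the cycle wins, and above $m^{2}+\lfloor(m-1)^{2}/4\rfloor$ the complete graph wins. Between the star and the complete graph lies a sequence of new mechanisms, which we list. Each has a money, supplemented by barter within groups of commodities.

For $m\geq15$ we also find the exact range of weights for which the star is the unique minimizer under \emph{every} rank-weighted mean, from the average to the maximum. The worst-case theorem is a special case.

\textbf{JEL Classification}: C70, C72, C79, D44, D63, D82.

\textbf{Keywords:} exchange mechanism, average complexity, money, barter.

\section{Introduction}

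Two classical models of trade by quantity offers stand at opposite extremes. At the trading posts of Shapley and Shubik \cite{SS} each commodity is exchanged only against money, while at Shapley's windows (see \cite{SY}) anything may be offered for anything. Dubey and Sahi \cite{DS} placed both in a single family, with one mechanism $M_{G}$ for each connected directed graph $G$ on the set of commodities. Dubey, Sahi and Shubik \cite{DSS} then asked which member of the family is the least complex. They judged a mechanism by its slowest exchange and by its most complicated exchange rate. For $m>3$ only the star, the cycle and the complete graph are undominated, and for any fixed weights on the two criteria the star is best once $m$ is large. The companion paper \cite{DSS2} reaches the same conclusion, again for the worst case, from a wider class of mechanisms.

A worst-case criterion is generous to the star, for it disqualifies a rival on the evidence of one pair of commodities. It also gives no credit for opening a barter market unless all of them are opened. The proof in \cite{DSS} classifies, by forbidden minors, the graphs in which \emph{every} exchange rate depends on at most four offers. It therefore does not say whether some other mechanism serves the typical pair of commodities better than the star.

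We answer this question for every $m$ and all weights (Theorem \ref{average}). For fixed weights and large $m$ the star still wins. But it gives way when the relative weight on time reaches $8m-14$, rather than about $m^{2}$, and for $m\geq5$ its successor is not the complete graph. Barter enters gradually, in groups of growing size, and money persists until the groups comprise about half of the commodities. We then show that, on a slightly smaller range of weights, the star wins under all criteria intermediate between the average and the worst case (Theorem \ref{all means} and Corollary \ref{norms}). This contains the main result of \cite{DSS}, namely its Theorem 2.

Our analysis takes its model from \cite{DSS}, but does not use the classification given there. We first describe, by disjoint paths, the offers that influence a given exchange rate. The computation behind this is standard in the perturbation theory of Markov chains \cite{Sch}, and path criteria of a similar kind were found for reaction networks by Fiedler and Mochizuki \cite{FM}. The description leads to two inequalities. The first says that simple exchange rates force long routes. The pairs it counts have no ``joint ancestor'' in the sense of Comte and Grosof \cite{CG}, who related that property to product-form stationary distributions. The second limits the number of edges whose influence is narrow. It resembles Foster's identity for electrical networks \cite{F}, and its proof borrows the random ordering familiar from the Caro--Wei bound (see \cite{AS}).

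\section{The Persistence of Money}

We recall the setting of \cite{DSS}. Throughout, $m\geq3$ and $n=m-1$. A \emph{graph} $G$ is a directed graph on $V=\{1,\ldots,m\}$, without loops or repeated edges, in which every vertex can be reached from every other. Its edge set is $E$. Given aggregate offers $b_{ij}>0$ on the edges (and $b_{ij}=0$ elsewhere), the prices of $M_{G}$ are the positive solution, unique up to scale, of
\begin{equation}
\sum\nolimits_{i}p_{i}b_{ij}=p_{j}\sum\nolimits_{i}b_{ji}\quad\text{for all }j.\label{price}
\end{equation}
A unit of $i$ offered on the edge $ij$ returns $p_{i}/p_{j}$ units of $j$. We identify $M_{G}$ with $G$, and uniqueness is always meant up to relabeling of commodities.

An edge $kl$ is \emph{influential} for the pair $i\neq j$ if $p_{i}/p_{j}$ can be changed by changing $b_{kl}$ alone. Let $\pi_{ij}$ be the number of such edges, and let $\tau_{ij}$ be the distance from $i$ to $j$. We write $\Pi$ and $T$ for the sums of $\pi_{ij}$ and $\tau_{ij}$ over the $mn$ ordered pairs, and $\bar{\pi}=\Pi/mn$, $\bar{\tau}=T/mn$ for the averages. The \emph{star} has edges $im,mi$ for $i<m$. In it $(\pi_{ij},\tau_{ij})$ is $(2,1)$ for the $2n$ pairs that involve the center, and $(4,2)$ for the others. The three mechanisms of \cite{DSS} have the following totals.
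\[
\begin{tabular}{|c|c|c|c|}\hline
& Star & Cycle & Complete\\\hline
$\Pi$ & $4n^{2}$ & $2mn$ & $m^{2}n^{2}$\\\hline
$T$ & $2n^{2}$ & $m^{2}n/2$ & $mn$\\\hline
\end{tabular}
\]

\begin{definition}
A graph is \emph{monetary} if it has a vertex $r$, the \emph{money}, such that $ur,ru\in E$ for all $u\neq r$ and $G-r$ is transitive. The other $n$ vertices are the \emph{goods}.
\end{definition}

Transitivity means that whatever can be obtained by a chain of barters can be obtained by one barter. A \emph{club} is a set of goods, each of which can be offered for the others and for money, but for nothing else. Given $s\geq2$, let $q$ be the remainder of $n$ on division by $s$. We single out two types of monetary graph.

\begin{itemize}
\item \emph{Type} $A_{s}$: exactly $q$ goods have outdegree $s+1$, and the rest have outdegree $s$. To build one, form $\lfloor n/s\rfloor$ clubs of size $s$, and let each remaining good be offered for all the members of one club.

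\item \emph{Type} $B_{s}$: exactly $s-1$ goods have outdegree $s-1$, and the rest have outdegree $s$. To build one, form a club of size $s-1$, and let every other good be offered for all its members.
\end{itemize}

Put $s^{\ast}=\lfloor n/2\rfloor$ and define
\[
\kappa_{0}=\frac{4}{m-2},\qquad\kappa_{s}=\min\{(s+1)(4n-3s),\ m^{2}+s(n-s)\}\quad(1\leq s\leq s^{\ast}).
\]
These numbers increase with $s$, and $\kappa_{1}=8m-14$, $\kappa_{s^{\ast}}=m^{2}+\lfloor n^{2}/4\rfloor$ (see Section \ref{cost}). Here is our main result.

\begin{theorem}
\label{average}Let $m\geq3$, $\lambda,\mu>0$ and $\kappa=\mu/\lambda$. The minimizers of $\lambda\bar{\pi}+\mu\bar{\tau}$ over all graphs on $m$ commodities are as follows.

\begin{enumerate}
\item If $\kappa<\kappa_{0}$, the cycle is the unique minimizer.

\item If $\kappa_{0}<\kappa<\kappa_{1}$, the star is the unique minimizer.

\item If $\kappa_{s-1}<\kappa<\kappa_{s}$ with $2\leq s\leq s^{\ast}$, the minimizers are the graphs of type $A_{s}$, of type $B_{s}$, or of both types, according as $q(\kappa_{s}-\kappa)$ is less than, greater than, or equal to $(s-1)(\kappa-\kappa_{s-1})$. At $\kappa=\kappa_{s-1}$ they are the monetary graphs in which every good has outdegree $s-1$ or $s$.

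\item If $\kappa>\kappa_{s^{\ast}}$, the complete graph is the unique minimizer.
\end{enumerate}
\end{theorem}

For example, if $m=7$ the thresholds are $4/5,42,54,58$. They separate the cycle, the star, money with three clubs of two, money with two clubs of three, and the complete graph.

We turn to criteria between the average and the worst case. A \emph{rank-weighted mean} of $z\in\mathbb{R}_{+}^{mn}$ is
\[
\omega(z)=\sum\nolimits_{k}\omega_{k}z_{[k]},\qquad\omega_{1}\geq\cdots\geq\omega_{mn}\geq0,\quad\sum\nolimits_{k}\omega_{k}=1,
\]
where $z_{[1]}\geq z_{[2]}\geq\cdots$ are the entries of $z$. Examples are the average, the maximum, and the average of the worst tenth. Write $\boldsymbol{\pi}=(\pi_{ij})$ and $\boldsymbol{\tau}=(\tau_{ij})$.

\begin{theorem}
\label{all means}Let $m\geq15$. The star is the unique minimizer of $\lambda\,\omega(\boldsymbol{\pi})+\mu\,\omega^{\prime}(\boldsymbol{\tau})$ for every pair of rank-weighted means $\omega,\omega^{\prime}$ if and only if
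\begin{equation}
\frac{4m}{(m-2)^{2}}<\frac{\mu}{\lambda}<\frac{(m-2)(8m-14)}{m}.\label{range}
\end{equation}
\end{theorem}

Call a norm \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates, and is scaled so that $\Vert(1,\ldots,1)\Vert=1$. The power means with exponent in $[1,\infty]$ are examples.

\begin{corollary}
\label{norms}Given $\lambda,\mu>0$ there is an $m_{0}$, depending only on $\mu/\lambda$, such that for $m\geq m_{0}$ the star is the unique minimizer of $\lambda\Vert\boldsymbol{\pi}\Vert+\mu\Vert\boldsymbol{\tau}\Vert^{\prime}$ for every pair of symmetric norms.
\end{corollary}

\begin{remark}
If each criterion receives at least $10\%$ of the weight, then (\ref{range}) holds for all $m\geq40$. The corresponding figure in \cite{DSS}, for the worst case alone, is $22$.
\end{remark}

\begin{remark}
At $\kappa_{0}$ and $\kappa_{s^{\ast}}$ the minimizers from the two adjacent ranges tie, by continuity. Thus Theorem \ref{average} gives the minimum for every $\kappa$, though we do not list all the ties at these two values. We have not optimized the bound $m\geq15$ in Theorem \ref{all means}.
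\end{remark}

\section{Proofs}

\subsection{Influential edges}

A path may consist of a single vertex. We say that a vertex $x$ \emph{separates} $X$ from $Y$ if it lies on every path from $X$ to $Y$, possibly as an endpoint. We use the following case of Menger's theorem: if no vertex separates $X$ from $Y$, then there are two vertex-disjoint paths from $X$ to $Y$.

Fix $i\neq j$, and consider the random walk that steps from $u$ to $v$ with probability proportional to $b_{uv}$. Let $\phi(u)$ be the probability that the walk started at $u$ visits $i$ before $j$, so that $\phi(i)=1$ and $\phi(j)=0$.

\begin{proposition}
\label{criterion}For an edge $kl$ the following are equivalent.

\begin{enumerate}
\item $kl$ is influential for $i,j$.

\item $\phi(k)\neq\phi(l)$ for some $b$.

\item No vertex separates $\{k,l\}$ from $\{i,j\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Q\psi(u)=\sum_{v}b_{uv}(\psi(v)-\psi(u))$. Equation (\ref{price}) says that $\sum_{u}p_{u}Q\psi(u)=0$ for every function $\psi$. Now $Q\phi$ vanishes off $\{i,j\}$, and $Q\phi(i)<0$ by connectedness. Hence $c:=-p_{i}Q\phi(i)=p_{j}Q\phi(j)>0$. Normalize $p$ to have sum $1$, differentiate the identity with respect to $b_{kl}$ with $\psi$ fixed, and then set $\psi=\phi$. This gives
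\[
c\,\frac{\partial}{\partial b_{kl}}\log\frac{p_{i}}{p_{j}}=p_{k}\left(\phi(l)-\phi(k)\right),
\]
so the first two statements are equivalent.

If $x$ separates $\{k,l\}$ from $\{i,j\}$, then $\phi(k)=\phi(x)=\phi(l)$ by the Markov property. If there is no such $x$, take two disjoint paths from $\{k,l\}$ to $\{i,j\}$. Give their edges weight $1$, and let all other weights tend to $0$. Then one of $\phi(k),\phi(l)$ tends to $1$ and the other to $0$.
\end{proof}

Each edge $e=kl$ partitions $V$ into \emph{classes}, two vertices being in the same class if their price ratio does not depend on $b_{kl}$. Call $v$ a \emph{root} of $e$ if no vertex other than $v$ separates $\{k,l\}$ from $v$. In particular $k$ and $l$ are roots.\footnote{In the language of flow graphs, the classes are the main branches of the dominator tree of a new source joined to $k$ and $l$.}

\begin{lemma}
\label{roots}Each class of $e$ contains exactly one root, and every edge that enters a class from outside ends at its root.
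\end{lemma}

\begin{proof}
Write $x\leq v$ if $x$ separates $\{k,l\}$ from $v$. This relation is reflexive and transitive. By Proposition \ref{criterion}, $u$ and $v$ are in the same class iff some $x$ satisfies $x\leq u$ and $x\leq v$. So distinct roots lie in distinct classes. If $x\leq v$ and $x\neq v$, then $x$ is closer to $\{k,l\}$ than $v$ is. Hence for each $v$ there is a root $\rho\leq v$, and it lies in the class of $v$. Finally, if $uv\in E$ and $v\neq\rho$, then $\rho\leq u$, so $u$ is in that class too.
\end{proof}

Let $\nu_{e}=s_{e}+1\geq2$ be the number of classes of $e$. Let $N_{e}$ be the number of ordered pairs for which $e$ is influential, so that $\Pi=\sum_{e}N_{e}$. Put
\[
h(t)=t(2n+1-t),
\]
which is strictly increasing on $\{1,\ldots,n\}$. Summing over classes, we have $N_{e}=m^{2}-\sum|C|^{2}$ and $\sum(|C|-1)=n-s_{e}$. Therefore
\begin{equation}
N_{e}=h(s_{e})+2\sum\nolimits_{\{C,C^{\prime}\}}(|C|-1)(|C^{\prime}|-1),\label{Ne}
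\end{equation}
where the sum is over unordered pairs of distinct classes.

\begin{lemma}
\label{hub}Suppose $ur,ru\in E$ for all $u\neq r$. For $u\neq r$, let $t_{u}$ be the number of vertices reachable from $u$ in $G-r$, including $u$, and let $E_{u}$ consist of $ru$ and the edges leaving $u$. Then $N_{e}=h(t_{u})$ for $e\in E_{u}$. Moreover $|E_{u}|\leq t_{u}+1$, with equality for all $u$ iff $G-r$ is transitive.
\end{lemma}

\begin{proof}
Let $R$ be the set reachable from $u$ in $G-r$, and let $e\in E_{u}$. Every $v\in R\cup\{r\}$ is a root of $e$. Indeed, if $x\neq r,v$, then an endpoint of $e$ other than $x$ reaches $v$ with no intermediate vertex except perhaps $r$; and if $v\neq r$, then $u$ reaches $v$ avoiding $r$. On the other hand $r$ separates the endpoints of $e$ from $V\setminus R$. So the classes are $V\setminus R$ and $t_{u}$ singletons. The last assertion is clear.
\end{proof}

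\subsection{Two inequalities}

\begin{proposition}
\label{long routes}We have $\pi_{ij}\geq2$ for all $i\neq j$. If $a$ is the number of ordered pairs with $\pi_{ij}\leq3$, then $2a\leq\kappa_{0}(T-mn)$.
\end{proposition}

\begin{proof}
By Proposition \ref{criterion}, the first edge of a path from $i$ to $j$ is influential for $i,j$, and so is the first edge of a path from $j$ to $i$.

Suppose that some $k\neq i,j$ can reach $i$ avoiding $j$, and also $j$ avoiding $i$. Fix $b$; then $0<\phi(k)<1$. On a path from $k$ to $i$, let $u$ be the last vertex before $\phi$ first changes. Then $u\neq i,j$, so $\phi(u)$ is a weighted average of the values at the out-neighbors of $u$. One of these differs from $\phi(u)$, hence at least two do. This gives two more influential edges, and $\pi_{ij}\geq4$.

Thus if $\pi_{ij}\leq3$ and $k\neq i,j$, then in one of the triples $(k,i,j)$, $(k,j,i)$ the middle term separates the first from the last. We obtain $(m-2)a/2$ different triples of this kind. But at most $\tau_{kj}-1$ of them begin with $k$ and end with $j$. Hence $(m-2)a/2\leq T-mn$.
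\end{proof}

Define the \emph{mass} of a set of edges to be the sum of $1/\nu_{e}$ over the set.

\begin{proposition}
\label{mass}For nonempty $U\subseteq V$, the edges with both endpoints in $U$ have mass at most $|U|-1$. In particular $\sum_{e}1/\nu_{e}\leq n$.
\end{proposition}

\begin{proof}
Order $V$ uniformly at random. Let $F$ be the set of edges $e=kl$ such that $l$ comes first among the roots of $e$. Then $e\in F$ with probability $1/\nu_{e}$. So it suffices to show that $F$ is always a forest when directions are ignored.

Suppose it has a cycle, and let $v$ be the earliest vertex on it. The head of an edge of $F$ precedes its tail, so the two edges of the cycle at $v$ are $uv$ and $u^{\prime}v$, with $u\neq u^{\prime}$. Let $u=u_{0},u_{1},\ldots,u_{t}=u^{\prime}$ be the rest of the cycle. We show by induction that $u$ separates $u_{i}$ from $v$. For $i=t$ this contradicts the existence of the edge $u^{\prime}v$.

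The case $i=0$ is trivial. Assume the claim for some $i<t$. The edge of $F$ joining $u_{i}$ and $u_{i+1}$ has its head later than $v$, so $v$ is not one of its roots. Hence some $x\neq v$ separates $\{u_{i},u_{i+1}\}$ from $v$. If $x=u$ we are done. Otherwise, a shortest path from $u_{i}$ to $v$ contains $u$, hence ends with $uv$, and so meets $x$ before $u$. If $x$ could reach $v$ avoiding $u$, then so could $u_{i}$. Thus $u$ separates $x$ from $v$, and therefore also $u_{i+1}$ from $v$.
\end{proof}

\subsection{The cost of a graph\label{cost}}

Minimizing $\lambda\bar{\pi}+\mu\bar{\tau}$ amounts to minimizing the \emph{cost} $\Pi+\kappa T$. Putting $D=\sum_{i\neq j}\max\{\tau_{ij}-2,0\}$, we have
\begin{equation}
T=2mn-|E|+D.\label{T}
\end{equation}
Let $f(t)=(t+1)(h(t)-\kappa)$. Suppose that $s$ minimizes $f$ on $\{1,\ldots,n\}$ and that $w:=-f(s)>0$. Define the \emph{excess} of $G$ to be $\Lambda=\Pi+\kappa T-2\kappa mn+nw$. It differs from the cost by a constant, and by (\ref{T})
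\begin{equation}
\Lambda=\kappa D+w\delta+\sum\nolimits_{e}\varepsilon_{e},\label{excess}
\end{equation}
where
\[
\delta=n-\sum\nolimits_{e}\frac{1}{\nu_{e}},\qquad\varepsilon_{e}=\left(N_{e}-h(s_{e})\right)+\frac{f(s_{e})-f(s)}{\nu_{e}}.
\]
By (\ref{Ne}) and Proposition \ref{mass}, \emph{every term here is non-negative}. In a monetary graph $t_{u}$ is the outdegree of $u$, and Lemma \ref{hub} gives
\begin{equation}
\Lambda=\sum\nolimits_{u\neq r}\left(f(t_{u})-f(s)\right).\label{monetary excess}
\end{equation}

To locate the minimum of $f$, write $f(t)-f(s)=(t-s)(\sigma(s,t)-\kappa)$, where
\[
\sigma(s,t)=2n+1+2n(s+t)-(s^{2}+st+t^{2}).
\]
We have $\sigma(s,s+1)=(s+1)(4n-3s)$ and $\sigma(s,n)=m^{2}+s(n-s)$, and $\sigma$ is concave in $t$. Hence for $1\leq s\leq s^{\ast}$
\begin{equation}
f(t)-f(s)\geq(t-s)(\kappa_{s}-\kappa)\qquad(s\leq t\leq n).\label{up}
\end{equation}
Also $\sigma(s,n)-\sigma(s,s+1)=(n-1-s)(n-1-2s)$. So $\kappa_{s}=\sigma(s,s+1)$ if $2s<n$, and $\kappa_{1},\kappa_{s^{\ast}}$ have the values stated earlier. For $2\leq s\leq s^{\ast}$ and $t\leq n$ we get
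\[
\sigma(s,t)-\kappa_{s-1}=(t-s+1)(2n+1-2s-t),
\]
in which the last factor is positive. It follows that $0<\kappa_{s}-\kappa_{s-1}\leq4n-6s$, and that
\begin{equation}
f(t)-f(s)\geq(s-t)(\kappa-\kappa_{s-1})\qquad(1\leq t<s),\label{down}
\end{equation}
with equality iff $t=s-1$.

\section{Proof of Theorem \ref{average}}

\subsection{The cycle, the star and the complete graph}

By Proposition \ref{long routes},
\begin{equation}
\Pi+\kappa_{0}T\geq4mn-2a+\kappa_{0}T\geq(4+\kappa_{0})mn.\label{low}
\end{equation}
The star and the cycle both attain this bound. Moreover the cycle alone maximizes $T$, because the distances from a vertex add up to at most $1+\cdots+n$, with equality only if its outdegree is $1$. This proves part 1.

At $\kappa=\kappa_{1}$ we may take $s=1$ in (\ref{excess}), by (\ref{up}). The star has excess $0$, and so is a minimizer. For later use we note that the inequality $\Lambda\geq\kappa_{1}D$ reads
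\begin{equation}
\Pi\geq4n^{2}+\kappa_{1}(|E|-2n).\label{high}
\end{equation}

Now let $G$ be a minimizer for some $\kappa$ strictly between $\kappa_{0}$ and $\kappa_{1}$. The cost is affine in $\kappa$, and the star is optimal at both ends. So $G$ is optimal at both ends too, whence $\Pi=4n^{2}$ and $T=2n^{2}$. By (\ref{T}), $|E|\geq2n$. Since each $N_{e}\geq h(1)=2n$, we get $|E|=2n$ and $N_{e}=2n$ for all $e$. Thus every edge has just two classes, one of them a singleton $\{v\}$. By Lemma \ref{roots}, $v$ is an endpoint of the edge, and the other endpoint is its only out-neighbor. A given $v$ serves in this way for at most two edges, so $n$ vertices have outdegree $1$. The remaining vertex $r$ has outdegree $n$. Applying the same observation to each edge $rv$, we see that $G$ is the star. This proves part 2.

If $\kappa>\kappa_{s^{\ast}}$, then $\kappa>\sigma(t,n)$ for all $t$. So $n$ is the unique minimizer of $f$, and $f(n)<0$. The complete graph has excess $0$. Conversely, excess $0$ forces $\nu_{e}=m$ for all $e$ and $\delta=0$, so that $|E|=mn$. This proves part 4.

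\subsection{The intermediate range}

For the rest of this section let $2\leq s\leq n/2$ and $\kappa_{s-1}\leq\kappa<\kappa_{s}$, and let $G$ be a minimizer. The main task is to show that $G$ is monetary. Put
\[
\alpha=\kappa-\kappa_{s-1}\geq0,\qquad\beta=\kappa_{s}-\kappa>0,\qquad L=\min\{(s-1)\alpha,\ q\beta\}.
\]
Note that $q<s$, $n\geq2s+q$ and $\alpha+\beta\leq4n-6s$. By (\ref{up}) and (\ref{down}), $s$ minimizes $f$. We have $L\leq(s-1)(2n-3s)$, while $\kappa-h(s)\geq\kappa_{s-1}-h(s)=2s(n-s+1)$. Since $w=(s+1)(\kappa-h(s))$, it follows that
\begin{equation}
\kappa>h(s),\qquad\kappa>L,\qquad w>L,\qquad w>\beta.\label{sizes}
\end{equation}
By (\ref{monetary excess}), graphs of types $A_{s}$ and $B_{s}$ have excess $q\beta$ and $(s-1)\alpha$ respectively. (If $2s=n$ then $q=0$.) Hence $G$ has excess $\Lambda\leq L$. In particular $D=0$, that is, $G$ has diameter at most $2$.

A \emph{pocket at} $r$ is a nonempty set $S$ of at most $s$ vertices, with $r\notin S$, such that every edge leaving $S$ ends at $r$. There are vertices outside $S\cup\{r\}$, and they must be reached from $S$ in two steps. Therefore
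\begin{equation}
ur\in E\text{ for all }u\in S,\qquad rv\in E\text{ for all }v\notin S\cup\{r\}.\label{pocket}
\end{equation}
Call an edge $e$ \emph{local} if $s_{e}\leq s$ and only one of its classes is not a singleton. By Lemma \ref{roots} its singleton classes then form a pocket $S_{e}$ at the root $r$ of the remaining class, and both endpoints of $e$ lie in $S_{e}\cup\{r\}$.

\begin{lemma}
\label{local}The local edges have mass at least $n-q\geq2s$.
\end{lemma}

\begin{proof}
If $e$ is not local then $\nu_{e}\varepsilon_{e}\geq\beta$. For $s_{e}>s$ this follows from (\ref{up}). For $s_{e}\leq s$, formula (\ref{Ne}) gives $\varepsilon_{e}\geq2(n-s_{e}-1)$, so $\nu_{e}\varepsilon_{e}\geq4(n-s-1)\geq4n-6s$. If $z$ is the mass of the local edges, then (\ref{excess}) and (\ref{sizes}) give $q\beta\geq\Lambda\geq\beta(n-z)$.
\end{proof}

\begin{lemma}
\label{one money}All pockets are at the same vertex.
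\end{lemma}

\begin{proof}
Suppose there are pockets $S,S^{\prime}$ at $r\neq r^{\prime}$, of sizes $t,t^{\prime}$. Choose each minimal among the pockets at its vertex. Then any two vertices of $S$ can reach each other within $S$, and likewise for $S^{\prime}$. We use (\ref{pocket}) repeatedly.

First suppose $r^{\prime}\in S$. The out-neighbors of $r^{\prime}$ lie in $S\cup\{r\}$, so $V=S\cup S^{\prime}\cup\{r\}$. As $m\geq2s+1$, this union is disjoint, $t=t^{\prime}=s$, and $q=L=0$. Take distinct $x,x^{\prime}\in S^{\prime}$ and let $e=rx$. Every $v\in S^{\prime}$ is a root of $e$, since $rv\in E$ and $x$ reaches $v$ within $S^{\prime}$. So is $r^{\prime}$, because of the paths $xr^{\prime}$ and $rx^{\prime}r^{\prime}$. Hence $s_{e}>s$ and $\varepsilon_{e}>0=L$, a contradiction.

Thus $r^{\prime}\notin S$, and by symmetry $r\notin S^{\prime}$. Then $S$ and $S^{\prime}$ are disjoint, since every vertex of $S$ has an edge to $r$. Let $W$ be the complement of $S\cup S^{\prime}\cup\{r,r^{\prime}\}$. We select $m$ edges, one ending at each vertex $x$. For $x\in S^{\prime}\cup\{r^{\prime}\}$ we take $rx$, and for $x\in S\cup\{r\}$ we take $r^{\prime}x$. For $x\in W$ we take $rx$ if $x$ can reach $r^{\prime}$ avoiding $r$; otherwise $x$ can reach $r$ avoiding $r^{\prime}$, and we take $r^{\prime}x$. We claim that each selected edge has $\varepsilon_{e}\geq q\beta/m$, and that the inequality is strict for at least one. This gives the contradiction $\Lambda>q\beta$.

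By symmetry consider $e=rx$, where $x$ reaches $r^{\prime}$ avoiding $r$. Each vertex of $W\cup\{r^{\prime}\}$ is an out-neighbor of $r$ and is reached from $x$ avoiding $r$, so it is a root. If some vertex of $S$ is not a root then, by Lemma \ref{roots}, its in-neighbors lie in its class. These include the root $r^{\prime}$; working backwards within $S$, we find that all of $S$ lies in the class of $r^{\prime}$. Similarly $S^{\prime}$ either consists of roots or lies in the class of $r$.

If $s_{e}\geq s+q$, then (\ref{up}) gives
\begin{equation}
\varepsilon_{e}\geq\frac{s_{e}-s}{s_{e}+1}\,\beta\geq\frac{q\beta}{s+q+1}\geq\frac{q\beta}{m}.\label{selected}
\end{equation}
This applies if $S$ or $S^{\prime}$ consists of roots, for then $s_{e}\geq n-s$. In the remaining case $S\cup\{r^{\prime}\}$ and $S^{\prime}\cup\{r\}$ are classes, and $s_{e}=n-t-t^{\prime}<s+q$. Then $n<3s+q$, so $n=2s+q$ and $t+t^{\prime}>s$. Now $\beta\leq4n-6s=2s+4q\leq2m$, and (\ref{Ne}) gives $\varepsilon_{e}\geq2tt^{\prime}\geq2s>q\beta/m$.

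For strictness, assume $t\leq t^{\prime}$, so that $t<n/2$, and take $e=rx$ with $x\in S^{\prime}$. Then $S^{\prime}$ consists of roots, so (\ref{selected}) applies and $s_{e}\geq n-t>s$. The second inequality in (\ref{selected}) is strict if $q=0$, and the third if $q>0$.
\end{proof}

Pockets exist by Lemma \ref{local}. From now on $r$ denotes their common vertex.

\begin{lemma}
\label{buys}We have $rv\in E$ for all $v\neq r$.
\end{lemma}

\begin{proof}
Suppose $rv\notin E$. By (\ref{pocket}), $v$ lies in every pocket. Fix a pocket $S$.

Assume first that no vertex other than $r,v$ separates $r$ from $v$, and add the edge $rv$. This does not alter reachability in $G-x$ for any $x$, so by Proposition \ref{criterion} the old edges keep their classes. The set $V\setminus S$ lies within one class of the new edge, so $\Pi$ grows by at most $h(s)<\kappa$. Since $T$ falls by at least $1$, the cost falls, a contradiction.

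Hence some $y\neq r,v$ separates $r$ from $v$. Let $Z$ be the set of vertices of $G-y$ that cannot be reached from $r$ in $G-y$. Then $v\in Z\subseteq S$ by (\ref{pocket}), and every edge entering $Z$ starts at $y$. If $e$ is local, then $v\in S_{e}$ is a root of $e$. So an endpoint of $e$ reaches $v$ avoiding $y$, and must lie in $Z$. It follows that both endpoints lie in $S\cup\{r,y\}$. By Proposition \ref{mass} the local edges have mass at most $s+1<2s$, contrary to Lemma \ref{local}.
\end{proof}

\begin{lemma}
\label{sells}We have $ur\in E$ for all $u\neq r$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices $u\neq r$ that reach every vertex of $G-r$ within $G-r$. Since the diameter is at most $2$, any $u\neq r$ with $ur\notin E$ belongs to $X$. Suppose that $X$ is nonempty. No pocket meets $X$, so no local edge does. Proposition \ref{mass} and Lemma \ref{local} give $n-q\leq n-|X|$, whence $|X|<s$.

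We claim that $s_{e}=n$ for every edge $e$ that meets $X$. If not, $e$ has a class $C$ with $|C|>1$; let $\rho$ be its root. By Lemmas \ref{roots} and \ref{buys}, $r\in C$. If $\rho=r$, then an endpoint of $e$ in $X$ lies outside $C$, and cannot reach $C\setminus\{r\}$ in $G-r$. This contradicts the definition of $X$. If $\rho\neq r$, then no vertex outside $C$ has an edge to $r$. So $V\setminus C\subseteq X$ is a pocket at $\rho$, contrary to Lemma \ref{one money}. This proves the claim.

The edges that do not meet $X$ have mass at most $n-1$. So $\delta$ and the mass of the edges that meet $X$ add up to at least $1$. By (\ref{excess}), (\ref{up}) and (\ref{sizes}),
\[
\Lambda\geq\min\{w,\ f(n)-f(s)\}\geq\min\{w,\ (n-s)\beta\}>L,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average} (Completion)]
Lemma \ref{hub} now applies to $G$, and gives
\[
\Lambda=\sum\nolimits_{u\neq r}\left[w+|E_{u}|\left(h(t_{u})-\kappa\right)\right].
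\]
A term with $h(t_{u})<\kappa$ is at least $w+f(t_{u})\geq0$, and any other term is at least $w>L$. So $h(t_{u})<\kappa$ for all $u$. If $G-r$ were not transitive, its transitive closure would have the same $t_{u}$ and would give a smaller excess. Hence $G$ is monetary, and (\ref{monetary excess}) holds.

Let $t=\min t_{u}$. If $t_{u}=t$, then all goods reachable from $u$ in $G-r$ have the same reachable set. So the goods with $t_{u}=t$ split into clubs of size $t$. If $t<s$, then (\ref{down}) gives
\[
\Lambda\geq t\left(f(t)-f(s)\right)\geq t(s-t)\alpha\geq(s-1)\alpha.
\]
When $\alpha>0$, equality holds throughout iff $G$ has type $B_{s}$. If $t\geq s$, then the number of goods with $t_{u}=s$ is a multiple of $s$, so at least $q$ goods have $t_{u}>s$. By (\ref{up}), $\Lambda\geq q\beta$, with equality iff $G$ has type $A_{s}$. This settles the case $\alpha>0$. If $\alpha=0$ then $L=0$, and (\ref{monetary excess}) vanishes iff every $t_{u}$ is $s-1$ or $s$. This proves part 3.
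\end{proof}

\section{Proof of Theorem \ref{all means}}

We need one fact about graphs with few edges.

\begin{lemma}
\label{sparse}Let $m\geq5$ and $|E|=2n-y$ with $y\geq0$. If $G$ is not the star, then $D>0$ and $D\geq y(n-1)/2$.
\end{lemma}

\begin{proof}
Let $c$ be a vertex of largest outdegree $d$. The other $n$ outdegrees add up to $2n-y-d$, so at least $y+d$ of them equal $1$, and $y+d\leq n$.

Suppose $d\leq n-2$. A vertex of outdegree $1$ reaches at most $d+1$ others in two steps, so $D\geq(y+d)(n-1-d)$. This is concave in $d$. At $d=1$ it equals $(y+1)(n-2)$. At $d=\min\{n-2,n-y\}$ it equals $y+n-2$ if $y\leq1$, and $n(y-1)$ if $y\geq2$. Each of these is positive and at least $y(n-1)/2$.

Suppose $d\geq n-1$, so that $y\leq1$. If $y+d=n$, all vertices but $c$ have outdegree $1$. As $G$ is not the star, one of them has no edge to $c$. It reaches at most two others in two steps, so $D\geq n-2$, which suffices. Otherwise $y=0$, $d=n-1$, and the other outdegrees are at most $2$. Let $v\neq c$ be the vertex with $cv\notin E$, and let $u\neq v$ have outdegree $1$. If $uc\in E$ then $\tau_{uv}\geq3$. If not, $u$ reaches at most $3<n$ others in two steps. In both cases $D>0$.
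\end{proof}

\begin{proof}[Proof of Theorem \ref{all means}]
Put $K=n(n-1)$ and $\theta=K/mn=(m-2)/m$. Then (\ref{range}) says that $\kappa_{0}/\theta<\kappa<\theta\kappa_{1}$. Let $\Pi^{\ast},T^{\ast}$ be the sums of the $K$ largest entries of $\boldsymbol{\pi},\boldsymbol{\tau}$. The prefix $\Delta$ will denote the value at $G$ minus the value at the star.

\emph{Necessity.} Take for $\omega$ the maximum and for $\omega^{\prime}$ the average. The star beats the cycle only if $4+\kappa(2-2/m)<2+\kappa m/2$, that is, $\kappa>\kappa_{0}/\theta$. Next take for $\omega$ the average and for $\omega^{\prime}$ the average of the $K$ largest entries. The star with one extra edge has $\Delta\Pi=3h(2)-2h(1)=\kappa_{1}$ by Lemma \ref{hub}, and $\Delta T^{\ast}=-1$. The star beats it only if $\kappa<\theta\kappa_{1}$.

\emph{Sufficiency.} Replace the first $K$ weights of a rank-weighted mean by their average, and likewise the last $2n$. By Chebyshev's sum inequality this does not increase its value at any vector, and it does not change its value at the star. The new mean is a convex combination of the average and the average of the $K$ largest entries. It is therefore enough to prove, for $G$ other than the star, that
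\begin{equation}
\min\{\Delta\Pi,\Delta\Pi^{\ast}/\theta\}+\kappa\min\{\Delta T,\Delta T^{\ast}/\theta\}>0.\label{goal}
\end{equation}
Write $|E|=2n+x$, so that $\Delta T=D-x$ by (\ref{T}). If $x\geq0$, the $2n$ smallest distances equal $1$, and so $\Delta T^{\ast}=\Delta T$.

\emph{Case 1: $\Delta T>0$.} Suppose $x=-y<0$. Then at most one vertex has outdegree $n$, so at least $n\geq y$ pairs are at distance exactly $2$. Hence $\Delta T^{\ast}=\Delta T-y=D$, and Lemma \ref{sparse} gives $D\geq\theta(D+y)$. Thus, whatever the sign of $x$, the second minimum in (\ref{goal}) is $\Delta T$.

By (\ref{low}), $\Delta\Pi\geq-\kappa_{0}\Delta T$. Proposition \ref{long routes} gives $2(a-2n)\leq\kappa_{0}\Delta T$. At most $\max\{a-2n,0\}$ of the $K$ largest $\pi_{ij}$ are less than $4$, and none is less than $2$. So $\Delta\Pi^{\ast}\geq-\kappa_{0}\Delta T$ as well. The left side of (\ref{goal}) is thus at least $(\kappa-\kappa_{0}/\theta)\Delta T>0$.

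\emph{Case 2: $\Delta T\leq0$.} Here $x\geq D\geq0$, so $x\geq1$ by Lemma \ref{sparse}. The second minimum in (\ref{goal}) is at least $-x/\theta$, and $\Delta\Pi\geq\kappa_{1}x$ by (\ref{high}). Since $8n-14\geq\theta\kappa_{1}$ and $\kappa<\theta\kappa_{1}$, it remains to show that
\begin{equation}
\Delta\Pi^{\ast}\geq(8n-14)x.\label{top}
\end{equation}

Some vertex $r$ has outdegree at least $4$. For otherwise the distances from each vertex would add up to at least $n+(n-3)+(n-12)$, and $T\geq m(3n-15)>2n^{2}$ because $n\geq14$. Let $N_{e}^{\prime}$ be the number of ordered pairs in $V\setminus\{r\}$ for which $e$ is influential. That set has $K$ ordered pairs, so $\Pi^{\ast}\geq\sum_{e}N_{e}^{\prime}$. We claim that, with $t=s_{e}$,
\begin{equation}
(t+1)N_{e}^{\prime}\geq4(n-1)+(t-1)(8n-14).\label{prime}
\end{equation}
If $\{r\}$ is not a class of $e$, then $V\setminus\{r\}$ meets $t+1$ classes, and $N_{e}^{\prime}\geq t(2n-1-t)$ as in (\ref{Ne}). Now (\ref{prime}) is (\ref{up}) with $s=1$ and with $n-1$ in place of $n$. If $\{r\}$ is a class, then the out-neighbors of $r$ are roots, so $t\geq4$, and $N_{e}^{\prime}\geq(t-1)(2n-t)$. In this case (\ref{prime}) follows from
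\[
(t+1)(2n-t)\geq5(2n-4)\geq8n-14+\tfrac{4}{3}(n-1).
\]
Inequality (\ref{prime}) says that $N_{e}^{\prime}\geq8n-14-(12n-24)/\nu_{e}$. Summing and using Proposition \ref{mass}, we get
\[
\Pi^{\ast}\geq(8n-14)(2n+x)-(12n-24)n=4K+(8n-14)x,
\]
which is (\ref{top}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{norms}]
Let $z^{0}$ be the vector $\boldsymbol{\pi}$ or $\boldsymbol{\tau}$ of the star. Take a linear functional that is at most the given norm everywhere and equals it at $z^{0}$. Arranging the absolute values of its coefficients in decreasing order, we obtain a rank-weighted mean $\omega$ and a constant $c$ such that $\Vert z\Vert\geq c\,\omega(z)$ for all $z\geq0$, with equality at $z^{0}$. Taking $z=(1,\ldots,1)$ shows that $c\leq1$. A symmetric norm is at least the average, so $c\max z^{0}\geq\Vert z^{0}\Vert\geq(n/m)\max z^{0}$, and $c\geq n/m$.

It therefore suffices to apply Theorem \ref{all means} with weights $c\lambda$ and $c^{\prime}\mu$, where $c,c^{\prime}\in[n/m,1]$. Their ratio satisfies (\ref{range}) for all $m$ beyond a bound that depends only on $\mu/\lambda$.
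\end{proof}

\end{document}
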